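\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Non-tangential limits for the porous medium equation]{Non-tangential limits and area integrals for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 31B25, 42B25}
\keywords{Fatou theorem, porous medium equation, Stefan problem, area integral, elliptic measure}

\begin{abstract}
We study solutions of the porous medium equation and of the Stefan problem near the lateral boundary of a cylinder. The base is a non-tangentially accessible domain and the coefficients are bounded measurable functions of the space variable. We prove that at almost every boundary point either the solution has a finite non-tangential limit and a finite area integral, or its area integral diverges over every interval of values. In particular, Fatou's theorem holds for all non-negative solutions. Whatever the nonlinearity, the exceptional sets are null for the product of elliptic measure and Lebesgue measure in time.
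\end{abstract}

\maketitle

\section{Introduction}

For a harmonic function in a half-space, non-tangential boundedness, non-tangential convergence and finiteness of the area integral are equivalent at almost every boundary point. This is due to Calder\'on \cite{Cal} and Stein \cite{St}. Carleson \cite{Car} showed that a bound from one side is enough, and Brossard \cite{Bro} that it suffices to control the density of the area integral at a single level. Much of the theory has been extended to rough domains and coefficients \cite{CFMS,JK} and to linear parabolic equations \cite{Hat,Kem,FGS,Brown}. These extensions rest on the representation of solutions by harmonic or caloric measure.

For nonlinear equations even Fatou's theorem can fail. Wolff \cite{Wol} constructed bounded $p$-harmonic functions, $p>2$, with radial limits almost nowhere. For the porous medium equation
\[
\partial_t u=\Delta(|u|^{m-1}u),\qquad m>1,
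\]
the behaviour of non-negative solutions at the \emph{initial time} is well understood. Aronson and Caffarelli \cite{AC} proved that there is an initial trace, and Dahlberg, Fabes and Kenig \cite{DFK} proved the corresponding Fatou theorem. Korten \cite{Kor} treated the one-phase Stefan problem. On the \emph{lateral} boundary, the results known to us concern solutions with prescribed boundary values (see \cite{DK,AGS}), or traces in an integral sense (see \cite{Kwon}). We know of no theorem giving almost everywhere convergence there for general non-negative solutions, even when the base of the cylinder is a ball.

The linear theory does not answer this question. One may regard $u$ as a solution of a linear equation with diffusion coefficient $m|u|^{m-1}$, but this coefficient is bounded neither above nor away from zero. Even when it is, the associated parabolic measure depends on $u$, and one does not know in advance that it is absolutely continuous.

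In this paper we prove the lateral Fatou theorem, together with analogues of the theorems of Calder\'on, Stein and Carleson. All of them follow from one dichotomy, which holds for solutions of either sign and needs no growth condition.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded non-tangentially accessible (NTA) domain in the sense of \cite{JK}; bounded Lipschitz domains are examples. Let $L=\operatorname{div}(A(x)\nabla)$, where $A$ is real, symmetric, bounded, measurable and uniformly elliptic. Let $\omega$ be the elliptic measure of $L$ with pole at a fixed point $x_0\in\Omega$, and put
\[
\Sigma:=\partial\Omega\times\R,\qquad d\mu:=d\omega\,dt .
\]
Given a continuous non-decreasing function $\varphi:\R\to\R$, we consider the equation
\begin{equation}\label{eq:main}
\partial_t u=Lv,\qquad v=\varphi(u),\qquad\text{in }\Omega\times(0,T).
\end{equation}
A \emph{solution} is a function $u\in L^\infty_{\rm loc}$ with $\nabla v\in L^2_{\rm loc}$ which satisfies \eqref{eq:main} in the sense of distributions. Our main hypothesis is:
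\begin{itemize}
\item[(H)] $\varphi$ is locally H\"older continuous and, for large $|s|$, it is $C^1$ with $\varphi'(s)\eqsim|s|^{m-1}$, where $m\ge1$.
\end{itemize}
This covers the porous medium equation. It also covers the Stefan problem with any finite number of phases, where $u$ is the enthalpy and $v$ the temperature.

For $X=(x,t)$ and $Y=(y,s)$ we write $d(X,Y):=(|x-y|^2+|t-s|)^{1/2}$ and $\delta=\delta(x):=\operatorname{dist}(x,\partial\Omega)$. A \emph{cone} at $P=(\xi,\tau)\in\partial\Omega\times(0,T)$ is a set
\[
\Gamma_a^h(P):=\{X\in\Omega\times\R:\ d(X,P)<(1+a)\delta(x),\ \delta(x)<h\},
\]
where $a,h>0$ and $(1+a)^2h^2<\min\{\tau,T-\tau\}$. For a cone $\Gamma$ and a non-empty open interval $I$ we define the (squared) \emph{area integral over $I$} by
\[
S(\Gamma,I):=\iint_{\Gamma\cap\{v\in I\}}|\nabla v|^2\,\frac{dx\,dt}{\delta^{n}} .
\]
We say that $v$ has the \emph{non-tangential limit} $c$ at $P$ if, for every $a>0$, the essential supremum of $|v-c|$ over $\Gamma_a^h(P)$ tends to $0$ with $h$. For continuous $v$ this is the usual notion.

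\begin{theorem}\label{thm:main}
Assume {\rm(H)} and let $u$ be a solution of \eqref{eq:main}. At $\mu$-almost every $P\in\partial\Omega\times(0,T)$ exactly one of the following holds:
\begin{enumerate}
\item[\rm(i)] $v$ has a finite non-tangential limit at $P$, and $S(\Gamma,\R)<\infty$ for every cone $\Gamma$ at $P$;
\item[\rm(ii)] $S(\Gamma,I)=\infty$ for every cone $\Gamma$ at $P$ and every non-empty open interval $I$.
\end{enumerate}
\end{theorem}

If $v$ is bounded from one side in some cone at $P$, then it omits an interval there and (ii) fails. One-sided boundedness, convergence, and finiteness of the area integral are therefore equivalent almost everywhere. When $\Omega$ is Lipschitz and $L=\Delta$, the measure $\omega$ is equivalent to surface measure \cite{Dah}. Thus \emph{every non-negative solution of the porous medium equation in a Lipschitz cylinder has a finite non-tangential limit at almost every point of the lateral boundary}.

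The proof uses no parabolic measure. We test the equations satisfied by truncations of $v$ against the Green function of $L$, cut off to a sawtooth region. This is the integration by parts of Stein \cite{St} and Fefferman and Stein \cite{FS}, and it gives each truncation a weak trace. A rescaling argument turns weak traces into limits in measure, an idea which goes back to Vasseur's work on conservation laws \cite{Vas}. Two iterations of De Giorgi--Moser type then give pointwise limits.

\section{Sawtooth regions}

We write $B(X,r)$ for balls in the metric $d$ and $B(x,r)$ for euclidean balls in $\R^n$. For $X=(x,t)\in\Omega\times\R$ we put $\hat X=(\hat x,t)$, where $\hat x\in\partial\Omega$ is a point nearest to $x$. Implied constants may depend on $\Omega$, $A$, $x_0$, $\varphi$, and on parameters, such as apertures, which have been fixed.

We need two properties of NTA domains. For $\xi\in\partial\Omega$ and small $r$, the set $\Omega\cap B(\xi,r)$ contains a \emph{corkscrew ball}, of radius $\eqsim r$, on which $\delta\eqsim r$. Moreover, two points of $\Omega\cap B(\xi,Kr)$ at which $\delta>r/K$ are joined by a \emph{Harnack chain} of overlapping balls. Their number is bounded in terms of $K$, and their radii and distances to $\partial\Omega$ are comparable to $r$.

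Let $G$ be the Green function of $L$ with pole $x_0$. The following facts are classical; see \cite{CFMS,JK}, \cite[Chapter 1]{Ken} and \cite{MT}. The measure $\omega$ is doubling on $\partial\Omega$. There is $r_0\in(0,\frac14\delta(x_0))$ such that $G(x)\eqsim\delta^{2-n}\omega(B(\hat x,\delta))$ when $\delta<r_0$. Finally,
\begin{equation}\label{eq:riesz}
-\int_\Omega A\nabla G\cdot\nabla\theta\,dx=\int_{\partial\Omega}\theta\,d\omega
\end{equation}
for every Lipschitz function $\theta$ which vanishes near $x_0$.

It follows that $\mu$ is doubling on $(\Sigma,d)$, so that Lebesgue's differentiation theorem holds for $\mu$. It also follows that, for $X$ in $U:=\{x\in\Omega:\delta<r_0\}\times\R$ and $P\in\Sigma$,
\begin{equation}\label{eq:G}
\delta(x)^nG(x)\eqsim\mu(B(P,\delta(x)))\qquad\text{if }d(X,P)\lesssim\delta(x).
\end{equation}
The errors caused by cut-off functions will be measured by
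\[
d\nu:=\Big(\frac{G}{\delta^2}+\frac{|\nabla G|}{\delta}\Big)\,dx\,dt .
\]

\begin{lemma}\label{lem:cover}
Let $F\subseteq U$ and $H\subseteq\Sigma$ be Borel sets, let $\ell$ be a positive function on $H$, and let $0<c<1$. Suppose that for each $X\in F$ the set $\Delta_X:=\Sigma\cap B(\hat X,c\delta(x))$ lies in $H$, and that $c\delta(x)\le\ell\le\delta(x)/c$ on $\Delta_X$. Then $\nu(F)\lesssim\mu(H)$.
\end{lemma}

\begin{proof}
By Vitali's lemma we can cover $F$ by balls $B(X_j,\delta_j/4)$, with $X_j\in F$ and $\delta_j=\delta(x_j)$, such that the balls $B(X_j,\delta_j/20)$ are disjoint. The inequalities of Harnack and Caccioppoli for $G$, together with \eqref{eq:G}, give
\[
\nu(B(X_j,\delta_j/4))\lesssim\delta_j^nG(x_j)\lesssim\mu(\Delta_{X_j}).
\]
If $P\in\Delta_{X_j}$, then $\delta_j\eqsim\ell(P)$ and $d(X_j,P)\lesssim\ell(P)$. By disjointness this happens for a bounded number of indices $j$. We conclude by summing over $j$.
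\end{proof}

Taking $\ell=\e$ we find that $\nu(B(P,r)\cap\{\e\le\delta\le2\e\})\lesssim\mu(B(P,r))$ for $P\in\Sigma$ and $\e\le r<r_0$. Summation over dyadic values of $\e$ gives
\begin{equation}\label{eq:thin}
\int_{B(P,r)\cap\{\delta<s\}}\delta\,d\nu\lesssim s\,\mu(B(P,r)),\qquad s>0.
\end{equation}
If instead we cover $\Sigma$ by boundedly overlapping balls of radius $\e$, we obtain
\begin{equation}\label{eq:layer}
\limsup_{\e\downarrow0}\int_{\{\e\le\delta\le2\e\}}|\theta|\,d\nu\lesssim\int_\Sigma|\theta|\,d\mu,
\qquad\theta\in C_{\rm c}(\R^{n+1}).
\end{equation}
We put $\chi_\e:=\min\{(\delta/\e-1)_+,1\}$. This function is independent of $t$, and its gradient is supported in the layer $\{\e\le\delta\le2\e\}$.

Let $E\subset\Sigma$ be compact, $0<a\le1$ and $0<h<r_0$. The \emph{sawtooth region} over $E$ with aperture $a$ and height $h$ is
\[
D:=\{X\in\Omega\times\R:\ d(X,E)<(1+a)\delta,\ \delta<h\}.
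\]

\begin{lemma}\label{lem:eta}
There are a locally Lipschitz function $\eta:\Omega\times\R\to[0,1]$ and a set $F\subseteq D$ with the following properties:
\begin{enumerate}
\item[\rm(i)] for every $\e>0$, the function $\eta\chi_\e$ has compact support in $D$;
\item[\rm(ii)] $\delta|\nabla\eta|+\delta^2|\partial_t\eta|\lesssim1_F$ and $\nu(F)<\infty$;
\item[\rm(iii)] if $P$ is a $\mu$-density point of $E$ and $b>0$, then $\eta=1$ on $\Gamma_b^{h'}(P)$ for all small $h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1+\frac a2]$ and to $0$ on $[1+\frac{3a}4,\infty)$. Put
\[
\eta:=\vartheta\big(d(X,E)/\delta\big)(1-\chi_{h/4}),\qquad
F:=\{X\in D:\ d(X,E)\ge(1+\tfrac a2)\delta\ \text{ or }\ \delta\ge\tfrac h4\}.
\]
Property (i) is clear. The function $d(X,E)$ is $1$-Lipschitz in $x$, its square is $1$-Lipschitz in $t$, and it is at least $\delta$. This gives the derivative bounds in (ii).

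The part of $F$ where $\delta\ge h/4$ has finite $\nu$-measure. If $X$ lies in the remaining part and $P\in\Sigma\cap B(\hat X,a\delta/4)$, then $a\delta/4\le d(P,E)\le4\delta$. Lemma \ref{lem:cover} applies with $\ell=d(\cdot,E)$ and $H=\{0<\ell\le4h\}$, and shows that $\nu(F)<\infty$.

If $X\in\Gamma_b^{h'}(P)$, $h'<h/4$ and $\eta(X)<1$, then $B(\hat X,a\delta/2)$ misses $E$. By doubling, this ball carries a fixed proportion of the $\mu$-measure of the ball $B(P,(3+b)\delta)$, which contains it. At a density point this is impossible for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:density}
If $\lambda$ is a finite Borel measure on $\Omega\times\R$, then for $\mu$-almost every $P\in\Sigma$ we have $\lambda(B(P,r))=o(\mu(B(P,r)))$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $s,\e>0$. By Vitali's lemma and doubling, the set where the upper limit of the quotient exceeds $s$ has measure $\lesssim s^{-1}\lambda(\{\delta<\e\})$. Now let $\e\downarrow0$.
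\end{proof}

\section{A trace theorem}

For $P\in\Sigma$ and $K>1$ put
\[
R_K(P,r):=\{X\in B(P,Kr):\ x\in\Omega,\ \delta(x)>r/K\}.
\]
For small $r$ this set lies in a cone at $P$ of aperture $K^2$. We say that a function $w$ has the \emph{limit in measure} $c\in[-\infty,\infty]$ at $P$ if, for every $K$ and every neighbourhood $O$ of $c$,
\[
|\{X\in R_K(P,r):\ w(X)\notin O\}|=o(r^{n+2})\qquad(r\downarrow0).
\]

In this section $E$, $D$, $\eta$ and $F$ are as in Lemma \ref{lem:eta}. We consider functions $w,z\in L^\infty(D)$ and $f\in L^1_{\rm loc}(D)$ such that $\nabla w\in L^2_{\rm loc}(D)$ and
\begin{equation}\label{eq:wz}
Lw-\partial_tz=f\qquad\text{in }D.
\end{equation}
Whenever the integral converges absolutely, we write
\[
J(\zeta):=\iint_D\Big(fG\zeta+(GA\nabla w-wA\nabla G)\cdot\nabla\zeta-zG\,\partial_t\zeta\Big)\,dx\,dt .
\]
Testing \eqref{eq:wz} with $G\zeta$ and the equation $LG=0$ with $w\zeta$, we find that
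\begin{equation}\label{eq:J}
J(\zeta)=0\qquad\text{for all Lipschitz $\zeta$ with compact support in $D$.}
\end{equation}

\begin{theorem}[Existence of traces]\label{thm:trace}
Suppose in addition that
\[
\iint_D(|\nabla w|^2+|f|)\,G\eta^2\,dx\,dt<\infty,
\]
and that $w=\Phi(z)$ for a non-decreasing uniformly continuous function $\Phi$ on $\R$. Then $w$ has a limit in measure $w^*(P)$ at $\mu$-almost every $P\in E$, and
\begin{equation}\label{eq:trace}
\int_Ew^*\,d\mu=J(\eta^2).
\end{equation}
\end{theorem}

\begin{proof}
We first construct a weak trace $w^*$ (step 1). We then show that $w$ is close to a constant $c_r$ on $R_K(P,r)$ (step 2), and that $c_r\to w^*(P)$ (step 3). Throughout, $\lambda$ denotes the finite measure
\[
d\lambda:=(|\nabla w|^2+|f|)G\eta^2\,dx\,dt+1_F\,d\nu .
\]

{\em Step 1} -- Let $\theta$ be Lipschitz with compact support in $\R^{n+1}$. The terms of $J(\theta\eta^2)$ which contain $f$ or a derivative of $\eta$ are dominated by a multiple of $|\theta|\,d\lambda$. Here we use Lemma \ref{lem:eta}(ii) and the inequality $G\eta|\nabla w||\nabla\eta|\lesssim G\eta^2|\nabla w|^2+1_FG\delta^{-2}$. The other terms are integrable by \eqref{eq:thin} and the Cauchy--Schwarz inequality. Applying \eqref{eq:J} to $\theta\eta^2\chi_\e$, we obtain by dominated convergence
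\[
J(\theta\eta^2)=\lim_{\e\downarrow0}\iint\theta\eta^2\,(wA\nabla G-GA\nabla w)\cdot\nabla\chi_\e\,dx\,dt .
\]
By \eqref{eq:layer}, the term containing $\nabla w$ is $O(\lambda(\{\delta\le2\e\})^{1/2})$, which tends to $0$. A second use of \eqref{eq:layer} gives $|J(\theta\eta^2)|\lesssim\|w\|_\infty\int|\theta|\,d\mu$. Hence there is $w^*\in L^\infty(\mu)$ such that
\begin{equation}\label{eq:weak}
J(\theta\eta^2)=\int_\Sigma w^*\theta\,d\mu
\end{equation}
for all such $\theta$. Since $\eta$ vanishes near each point of $\Sigma\setminus E$, we have $w^*=0$ off $E$. Taking $\theta=1$ on $\overline D\cup E$ gives \eqref{eq:trace}.

For the rest of the proof we fix a density point $P=(\xi,\tau)$ of $E$ which is a Lebesgue point of $w^*$ and at which the conclusion of Lemma \ref{lem:density} holds. Almost every point of $E$ is of this kind. Write $\mu_r:=\mu(B(P,r))$ and $R_K:=R_K(P,r)$. For fixed $K$ and small $r$ we have $\eta=1$ and $G\eqsim r^{-n}\mu_r$ on $R_K$. Consequently
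\begin{equation}\label{eq:small}
r^{-n}\iint_{R_K}(|\nabla w|^2+|f|)\,dx\,dt\to0\qquad\text{for every }K.
\end{equation}

{\em Step 2} -- Let $\varrho$ be a smooth probability density supported in a corkscrew ball of $B(\xi,r)$, with $\varrho+r|\nabla\varrho|\lesssim r^{-n}$. Put
\[
\bar w(t):=\int w\varrho\,dx,\qquad\bar z(t):=\int z\varrho\,dx,\qquad e(t):=\int|w-\bar w(t)|\varrho\,dx .
\]
Fix $K$ and let $I_r:=(\tau-K^2r^2,\tau+K^2r^2)$. We apply Poincar\'e's inequality along Harnack chains for each $t\in I_r$, and use \eqref{eq:small} with a larger value of $K$. This gives
\begin{equation}\label{eq:space}
r^{-n-2}\iint_{R_K}|w-\bar w(t)|\,dx\,dt+r^{-2}\int_{I_r}e(t)\,dt\to0 .
\end{equation}
By \eqref{eq:wz}, $\bar z$ has an absolutely continuous representative, with derivative $-\int(A\nabla w\cdot\nabla\varrho+f\varrho)\,dx$. By \eqref{eq:small}, its oscillation on $I_r$ tends to $0$.

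Let $M:=2\|z\|_\infty$ and $s>0$. Since $z-\bar z(t)\le M$ and this difference has mean zero for $\varrho\,dx$, the set $\{z\ge\bar z(t)-s\}$ has $\varrho\,dx$-measure at least $s/(M+s)$. On this set $w\ge\Phi(\bar z(t)-s)$. The same argument applies from above, and we get
\[
\Phi(\bar z(t)-s)-\frac{M+s}{s}\,e(t)\le\bar w(t)\le\Phi(\bar z(t)+s)+\frac{M+s}{s}\,e(t).
\]
Put $c_r:=\Phi(\bar z(\tau))$; this number does not depend on $K$. Letting first $r$ and then $s$ tend to $0$, we deduce from \eqref{eq:space} and the boundedness of $w$ that
\begin{equation}\label{eq:const}
r^{-n-2}\iint_{R_K}|w-c_r|^2\,dx\,dt\to0\qquad\text{for every }K.
\end{equation}

{\em Step 3} -- Choose $\theta$ with $1_{B(P,r)}\le\theta\le1_{B(P,2r)}$ and $r|\nabla\theta|+r^2|\partial_t\theta|\lesssim1$. We evaluate $J(\theta\eta^2)$ up to errors $o(\mu_r)$.

The terms containing $f$ or a derivative of $\eta$ are $\lesssim\lambda(B(P,2r))=o(\mu_r)$. By \eqref{eq:thin} we have $\iint G|\nabla\theta|^2\lesssim\mu_r$. The Cauchy--Schwarz inequality then shows that $\iint\eta^2GA\nabla w\cdot\nabla\theta=o(\mu_r)$. Thus
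\begin{equation}\label{eq:two}
J(\theta\eta^2)=-\iint\eta^2wA\nabla G\cdot\nabla\theta-\iint\eta^2zG\,\partial_t\theta+o(\mu_r).
\end{equation}

Fix $0<s<1$ and $K>2/s$. Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
\iint_{R_K}(|\nabla G|^2+r^{-2}G^2)\,dx\,dt\lesssim r^{-n}\mu_r^2 ,
\end{equation}
with a constant depending on $K$. In the second integral of \eqref{eq:two} we write $\theta=\theta(1-\chi_{sr})+\theta\chi_{sr}$. By \eqref{eq:thin}, the first part contributes $O(s\mu_r)$, with a constant independent of $s$. On the support of the second part $\eta=1$, and by \eqref{eq:wz} its contribution equals
\[
\iint fG\theta\chi_{sr}+\iint A\nabla w\cdot\nabla(G\theta\chi_{sr}).
\]
This is $o(\mu_r)$ by \eqref{eq:small} and \eqref{eq:cacc}.

In the first integral of \eqref{eq:two} we replace $\eta^2w$ by $c_r$ on all of $\Omega\times\R$. The resulting error is $O(s\mu_r)$ on $\{\delta<sr\}$ by \eqref{eq:thin}, and $o(\mu_r)$ elsewhere by \eqref{eq:const} and \eqref{eq:cacc}. Since $s$ is arbitrary, \eqref{eq:riesz} gives
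\[
J(\theta\eta^2)=c_r\int_\Sigma\theta\,d\mu+o(\mu_r).
\]
By \eqref{eq:weak} and the choice of $P$, the left-hand side equals $w^*(P)\int\theta\,d\mu+o(\mu_r)$. Hence $c_r\to w^*(P)$, and the theorem follows from \eqref{eq:const}.
\end{proof}

\section{Limits in measure}

In this section we assume only that $\varphi$ is continuous, non-decreasing and onto. Let $u$ be a solution of \eqref{eq:main}. If $g\ge0$ is Lipschitz, piecewise $C^1$, and zero near $-\infty$, we put
\[
w_g:=\int_{-\infty}^{v}g(s)\,ds,\qquad z_g:=\int_{-\infty}^{u}g(\varphi(s))\,ds .
\]
The first part of the next lemma is a local form of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:chain}
We have $Lw_g-\partial_tz_g=g'(v)A\nabla v\cdot\nabla v$. If $g$ has compact support, then $w_g$ and $z_g$ are bounded and $w_g=\Phi(z_g)$ for a non-decreasing uniformly continuous function $\Phi$.
\end{lemma}

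\begin{proof}
The identity is linear in $g$ and does not depend on the lower limits of integration. We may therefore take these limits to be $0$ and assume that $g$ is Lipschitz and non-decreasing. Then $z_g(t+s)-z_g(t)$ lies between
\[
g(v(t))\,(u(t+s)-u(t))\qquad\text{and}\qquad g(v(t+s))\,(u(t+s)-u(t)).
\]
Multiply by $\zeta/s$, where $\zeta\ge0$ is a test function and $s>0$, integrate, and use that $u(t+s)-u(t)=L\int_t^{t+s}v$. As $s\downarrow0$, both bounds tend to $-\iint A\nabla v\cdot\nabla(g(v)\zeta)$. This proves the identity.

If $g$ has compact support, then $w_g$ and $z_g$ are continuous non-decreasing functions of $u$ which are constant near $\pm\infty$. If the second is constant on $[u_1,u_2]$, then $g=0$ on $[\varphi(u_1),\varphi(u_2)]$, so the first is constant on $[u_1,u_2]$ too. This defines a continuous non-decreasing $\Phi$ on a compact interval, and we extend it by constants.
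\end{proof}

\begin{theorem}\label{thm:measure}
At $\mu$-almost every $P\in\partial\Omega\times(0,T)$ at which alternative {\rm(ii)} of Theorem \ref{thm:main} fails, the following hold:
\begin{enumerate}
\item[\rm(a)] $S(\Gamma,I)<\infty$ for every cone $\Gamma$ at $P$ and every bounded interval $I$;
\item[\rm(b)] $v$ has a limit in measure $v^*(P)\in[-\infty,\infty]$;
\item[\rm(c)] $v^*(P)$ is finite, provided that $\varphi(s)/s$ has a positive upper limit both as $s\to+\infty$ and as $s\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1} -- We begin with a reduction to sawtooth regions. For a large integer $j$ and an interval $I$ with rational end points, put
\[
E_{j,I}:=\{P\in\partial\Omega\times[\tfrac1j,T-\tfrac1j]:\ S(\Gamma^{1/j}_{1/j}(P),I)\le j\}.
\]
These sets are closed by Fatou's lemma, and they cover the set where (ii) fails. Up to a null set, $E_{j,I}$ is a countable union of compact sets $E$ with the following property: for some $h\in(0,1/j)$,
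\[
\mu(E_{j,I}\cap B(P,r))\ge\tfrac12\mu(B(P,r))\qquad(P\in E,\ 0<r\le h).
\]
It suffices to prove the theorem on such a set. Let $D$ be the sawtooth region over $E$ with aperture $a=1/(2j)$ and height $h$, and let $\eta$ and $F$ be as in Lemma \ref{lem:eta}.

Each $X\in D$ lies in $\Gamma_a^h(P)$ for some $P\in E$. It then lies in $\Gamma^{1/j}_{1/j}(P')$ for all $P'\in E_{j,I}\cap B(P,a\delta(x))$. By \eqref{eq:G}, these points $P'$ form a set of measure $\gtrsim\delta^nG(x)$. Fubini's theorem gives
\begin{equation}\label{eq:band}
\iint_{D\cap\{v\in I\}}|\nabla v|^2G\,dx\,dt\lesssim j\mu(E_{j,I})<\infty .
\end{equation}
Adding a constant to $\varphi$, we may assume that $I=(0,\beta)$.

{\em Step 2} -- We now pass from $I$ to all bounded intervals. Put $\psi(s):=\min\{s_+/\beta,1\}$ and, for $k\ge2\beta$,
\[
g_k(s):=k^{-1}\psi(s)(1-s/k)_+ .
\]
The corresponding functions $w_k$ and $z_k$ satisfy $0\le w_k\le1$ and
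\[
0\le z_k\le M_k:=k^{-1}|\{s:\ 0<\varphi(s)<k\}|.
\]
By Lemma \ref{lem:chain} we have $Lw_k-\partial_tz_k=p_k-q_k$, where
\[
0\le p_k\lesssim k^{-1}1_{\{v\in I\}}|\nabla v|^2,\qquad
q_k=k^{-2}\psi(v)1_{\{v<k\}}A\nabla v\cdot\nabla v\gtrsim|\nabla w_k|^2 .
\]
Apply \eqref{eq:J} to $\zeta^2$, where $\zeta=\eta\chi_\e$. Young's inequality allows us to absorb the term containing $\nabla w_k$, and we obtain
\[
\iint q_kG\zeta^2\lesssim\iint_Dp_kG+(1+M_k)\big(\nu(F)+\nu(D\cap\{\e\le\delta\le2\e\})\big).
\]
Let $\e\downarrow0$. By \eqref{eq:band} and \eqref{eq:layer},
\begin{equation}\label{eq:energy}
\iint_Dq_kG\eta^2\,dx\,dt\le C(1+M_k),
\end{equation}
with $C$ independent of $k$. The same argument applies to $-u$, which solves \eqref{eq:main} with nonlinearity $-\varphi(-s)$. Together with \eqref{eq:band}, this shows that
\begin{equation}\label{eq:allbands}
\iint_{D\cap\{|v|<k\}}|\nabla v|^2G\eta^2\,dx\,dt<\infty\qquad\text{for every }k.
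\end{equation}

For each aperture $b$ and each $X\in D$, the points $P$ with $d(X,P)<(1+b)\delta(x)$ form a set of measure $\lesssim\delta^nG(x)$. Hence (a) follows from \eqref{eq:allbands}, Fubini's theorem and Lemma \ref{lem:eta}(iii). Here we also use that the part of a cone where $\delta\ge h'$ is relatively compact in $\Omega\times(0,T)$.

By \eqref{eq:allbands} and Lemma \ref{lem:chain}, Theorem \ref{thm:trace} applies to $w_g$ and $z_g$ whenever $g$ has compact support. Taking $g(s)=(k-|s|)_+$, we see that $\max\{-k,\min\{v,k\}\}$ has a limit in measure almost everywhere on $E$ for every integer $k\ge1$. This proves (b).

{\em Step 3} -- Under the assumption in (c) there are $s_i\to\infty$ with $\varphi(s_i)\gtrsim s_i$. Along the sequence $k=\varphi(s_i)$ the numbers $M_k$ stay bounded. We have $w_k^*\ge0$, and $w_k^*=\int g_k\ge\frac18$ where $v^*=+\infty$. We apply \eqref{eq:trace} and discard the term containing $q_k$, which is non-positive. This gives
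\[
\mu(E\cap\{v^*=+\infty\})\lesssim\iint_Dp_kG+\int_F(w_k+z_k)\,d\nu+\iint_F\delta\eta|\nabla w_k|\,\frac{G}{\delta^2}.
\]
The first term on the right is $O(1/k)$ by \eqref{eq:band}. The second tends to $0$ by dominated convergence, because $g_k\le1/k$ and $\nu(F)<\infty$. The functions $\delta\eta|\nabla w_k|$ tend to $0$ almost everywhere. By \eqref{eq:energy} they are bounded in $L^2$ of the finite measure $1_FG\delta^{-2}dx\,dt$, so the third term tends to $0$ as well. Thus $v^*<+\infty$ almost everywhere on $E$. Replacing $u$ by $-u$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Convergence in measure does not by itself exclude large values on small sets. The next lemma shows that a bound for the energy in one interval of values does exclude them. Its proof uses standard level set techniques, for which we refer to \cite{DGV}. We write $B_\rho:=B(0,\rho)\subset\R^n$ and $Q_\rho:=B_\rho\times(-\rho^2,\rho^2)$.

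\begin{lemma}\label{lem:sup}
Assume {\rm(H)}, and let $c\in\R$ and $0<\e\le1$. There are $N,\gamma>0$, depending only on $c$, $\e$, $\varphi$, $n$ and the ellipticity constants, with the following property. If $u$ solves $\partial_tu=Lv$, $v=\varphi(u)$, in $Q_2$ and
\[
\iint_{Q_2\cap\{N<v<2N\}}|\nabla v|^2\,dx\,dt\le1,\qquad|Q_2\cap\{v>c+\e\}|\le\gamma,
\]
then $v\le c+2\e$ almost everywhere in $Q_1$.
\end{lemma}

\begin{proof}
We use two inequalities. Let $1\le\rho<R\le2$ and $\rho':=\frac12(\rho+R)$. Choose $\zeta\in C_{\rm c}^\infty(Q_R)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q_{\rho'}$, and $|\nabla\zeta|^2+|\partial_t\zeta|\lesssim(R-\rho)^{-2}$. By Lemma \ref{lem:chain}, for almost every $t_0$ and either choice of sign,
\begin{equation}\label{eq:local}
\begin{aligned}
\int z_g\zeta^2\,dx\Big|_{t=t_0}&\pm\iint_{\{\pm(t_0-t)>0\}}g'(v)\,\zeta^2A\nabla v\cdot\nabla v\\
&\le C\iint_{\{\pm(t_0-t)>0\}}\big(z_g|\partial_t\zeta|+g(v)\zeta|\nabla v||\nabla\zeta|\big).
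\end{aligned}
\end{equation}
Next, Sobolev's inequality gives $\int W^2\lesssim|\{W\ne0\}|^{2/n}\int|\nabla W|^2$ for compactly supported $W\in H^1(\R^n)$. Using a cut-off in $x$ and integrating in $t$, we obtain for $W\ge0$
\begin{equation}\label{eq:sob}
\iint_{Q_\rho}W^2\lesssim\esssup_{|t|<\rho'^2}|B_{\rho'}\cap\{W(\cdot,t)>0\}|^{2/n}
\iint_{Q_{\rho'}}\Big(|\nabla W|^2+\frac{W^2}{(R-\rho)^2}\Big).
\end{equation}

{\em Step 1} -- We show that $v_+$ is bounded in $L^p(Q_{3/2})$ for some $p>1$. Put $\kappa:=1-\frac1m\in[0,1)$. Choose $N\ge\max\{1,c+\e\}$ so large that $(\varphi^{-1})'(s)\eqsim s^{-\kappa}$ for $s\ge N$. Fix $q\in(\kappa,1)$ so close to $1$ that $q+\sigma>1$, where $\sigma:=2(q-\kappa)/n$. Put
\[
Y(k,R):=1+\iint_{Q_R}\min\{v_+,k\}^q\,dx\,dt .
\]

For $k\ge4N$ let $g$ be the continuous function which vanishes on $(-\infty,N]$, is affine on $[N,2N]$, and equals $(s^{q-1}-(8k)^{q-1})_+$ for $s\ge2N$. On $(N,2N)$ we have $g+|g'|\lesssim1$. On $(2N,8k)$ we have $-g'\eqsim s^{q-2}$ and $g^2\lesssim\min\{s,k\}^q|g'|$. Since $q>\kappa\ge0$,
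\[
z_g\lesssim\min\{v_+,k\}^q\ \text{ everywhere},\qquad z_g\gtrsim k^{q-\kappa}\ \text{ on }\{v>k\}.
\]
We use \eqref{eq:local} with the minus sign. The contribution of $\{N<v<2N\}$ to the gradient terms is controlled by the hypothesis, and on $\{v>2N\}$ we use Young's inequality. The result is
\[
k^{q-\kappa}\esssup_{|t|<\rho'^2}|B_{\rho'}\cap\{v(\cdot,t)>k\}|
+k^{q-2}\iint_{Q_{\rho'}\cap\{k<v<2k\}}|\nabla v|^2\lesssim\frac{Y(k,R)}{(R-\rho)^2}.
\]
Now apply \eqref{eq:sob} to $W=\min\{(v-k)_+,k\}$, noting that $\iint_{Q_R}W^2\le k^{2-q}Y(k,R)$. We get
\begin{equation}\label{eq:tail}
|Q_\rho\cap\{v>2k\}|\lesssim k^{-q-\sigma}\Big(\frac{Y(k,R)}{(R-\rho)^2}\Big)^{1+2/n}.
\end{equation}

Let $k_j:=2^jk_0$, $\rho_j:=\frac32+\frac1{2(j+1)}$ and $Y_j:=Y(2k_j,\rho_j)$, where $k_0\ge4N$ will be chosen in a moment. By \eqref{eq:tail},
\[
Y_{j+1}\le Y_j+(4k_j)^q|Q_{\rho_{j+1}}\cap\{v>2k_j\}|
\le Y_j+Ck_0^{-\sigma}2^{-j\sigma}(j+1)^8\,Y_j^{1+2/n}.
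\]
Put $Y_*:=2+N^q|Q_2|$, and fix $k_0$ so large that
\[
Ck_0^{-\sigma}(2Y_*)^{1+2/n}\sum_{j\ge0}2^{-j\sigma}(j+1)^8\le Y_*.
\]
If $\gamma\le(2k_0)^{-q}$, then $Y_0\le Y_*$, and by induction $Y_j\le2Y_*$ for all $j$. Returning to \eqref{eq:tail}, we find that $|Q_{3/2}\cap\{v>2k_j\}|\lesssim(j+1)^8k_j^{-q-\sigma}$. Hence $\iint_{Q_{3/2}}v_+^p\lesssim1$ for any fixed $p\in(1,q+\sigma)$.

{\em Step 2} -- Fix $1<\alpha<\min\{p,2\}$ and put $V:=1+(v-c-\e)_+$. Let
\[
l_j:=c+2\e-2^{-j}\e,\qquad l_j':=\tfrac12(l_j+l_{j+1}),\qquad r_j:=1+2^{-j-1},
\]
and let $Z_j$ be the integral of $V^\alpha$ over $Q_{r_j}\cap\{v>l_j\}$. By step 1 and H\"older's inequality, $Z_0\lesssim\gamma^{1-\alpha/p}$.

Take $g(s):=(1+(s-l_j)_+)^{\alpha-1}-1$. Both $g(v)$ and $z_g$ vanish off $\{v>l_j\}$. On this set $g'(v)\eqsim V^{\alpha-2}$ and $g(v)^2\lesssim V^\alpha g'(v)$. Since $m\ge1$, we also have
\[
z_g\le g(v)\,|\{s:\ l_0<\varphi(s)\le v\}|\lesssim V^\alpha .
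\]
The set of $s$ with $\frac12(l_j+l_j')<\varphi(s)<l_j'$ has length at least $C^{-j-1}$, because $\varphi$ is locally H\"older continuous. Therefore $z_g\ge C^{-j-1}$ on $\{v>l_j'\}$, with a larger $C$. Now \eqref{eq:local} with the plus sign, $R=r_j$ and $\rho=r_{j+1}$ gives
\[
\esssup_{|t|<\rho'^2}|B_{\rho'}\cap\{v(\cdot,t)>l_j'\}|
+\iint_{Q_{\rho'}\cap\{v>l_j\}}V^{\alpha-2}|\nabla v|^2\le C^{j+1}Z_j .
\]
Apply \eqref{eq:sob} to $W=(1+(v-l_j')_+)^{\alpha/2}-1$. As $W^2\gtrsim4^{-j}V^\alpha$ on $\{v>l_{j+1}\}$, we obtain
\[
Z_{j+1}\le C^{j+1}Z_j^{1+2/n}.
\]
If $\gamma$ is small enough, it follows by induction that $Z_j\le C^{-nj/2}Z_0\to0$. This means that $v\le c+2\e$ almost everywhere in $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two alternatives clearly exclude each other. Under (H) all the assumptions of Theorem \ref{thm:measure} are satisfied. It therefore suffices to prove (i) at a point $P$ at which (a) holds and $v$ has a finite limit in measure $c$.

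Fix $a>0$ and $0<\e\le1$, and let $N$ and $\gamma$ be given by Lemma \ref{lem:sup}. For $X=(x,t)\in\Gamma_a^h(P)$ put $\rho:=\delta(x)/4$ and
\[
\tilde u(y,s):=u(x+\rho y,t+\rho^2s),\qquad(y,s)\in Q_2 .
\]
This function solves an equation of the form \eqref{eq:main}, with the same $\varphi$ and the same ellipticity constants. The change of variables maps $Q_2$ into $R_K(P,\delta(x))$, where $K=a+3$.

Let $\tilde v:=\varphi(\tilde u)$. By the definition of the limit in measure, $|Q_2\cap\{\tilde v>c+\e\}|\le\gamma$ when $h$ is small. Moreover,
\[
\iint_{Q_2\cap\{N<\tilde v<2N\}}|\nabla\tilde v|^2\,dy\,ds\lesssim S\big(\Gamma_{K^2}^{2h}(P),(N,2N)\big),
\]
and by (a) the right-hand side tends to $0$ with $h$. For small $h$, Lemma \ref{lem:sup} thus shows that $v\le c+2\e$ almost everywhere in $\Gamma_a^h(P)$. Applying this to $-u$, we also get $v\ge c-2\e$. Hence $v$ has the non-tangential limit $c$.

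Since $v$ is locally bounded, it is now essentially bounded in every cone $\Gamma$ at $P$. By (a), $S(\Gamma,\R)<\infty$.
\end{proof}

\begin{remark}
The condition $m\ge1$ in (H) is sharp. For $0<m<1$ the function
\[
u(x,t)=\Big(\frac{2m(1+m)}{1-m}\,\frac{t}{x_n^2}\Big)^{1/(1-m)}
\]
is a positive solution of $\partial_tu=\Delta u^m$ in $(0,1)^n\times(0,T)$, and it tends to $+\infty$ on an entire face. In this range Theorem \ref{thm:measure} still gives every non-negative solution a limit in measure in $[0,\infty]$ almost everywhere. For \emph{bounded} solutions we may modify $\varphi$ outside the range of $u$. Alternative (i) therefore holds almost everywhere for such solutions whenever $\varphi$ is non-decreasing and locally H\"older continuous, which includes every $m>0$.
\end{remark}

\begin{remark}
We have used in an essential way that $G$ is independent of time. The argument does not cover time-dependent domains or coefficients. Nor do we determine, outside the scale of powers, the exact growth condition on $\varphi$ under which the limits in Theorem \ref{thm:measure} are finite.
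\end{remark}

\end{document}
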